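\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}{Question}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\cR{\mathcal R}
\def\cN{\mathcal N}
\def\la{\langle}
\def\ra{\rangle}
\def\pt{\partial}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[The Gauss-Bonnet-Chern mass of graphs]{A short proof of the Gauss-Bonnet-Chern mass formula for graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the positive mass theorem and the Penrose inequality of Li, Wei and Xiong for the Gauss-Bonnet-Chern mass of graphs with flat normal bundle. The point is that the curvature forms of such a graph, taken with both indices raised, are exact.
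\end{abstract}
\maketitle

\section{Introduction}

A Riemannian manifold $(M^n,g)$ is asymptotically flat of order $\tau$ if, outside a compact set, it has coordinates ranging over the exterior of a ball in $\R^n$ in which
\[
|g_{ij}-\delta_{ij}|+|x||\pt g_{ij}|+|x|^2|\pt^2g_{ij}|=O(|x|^{-\tau}).
\]
When $\tau>\frac{n-2}2$ and the scalar curvature $R$ is integrable, it has a well-defined ADM mass \cite{ADM,Ba}. The positive mass theorem of Schoen-Yau \cite{SY} and Witten \cite{Wit} deduces $m_{ADM}\ge0$ from $R\ge0$. The Penrose inequality of Huisken-Ilmanen \cite{HI}, Bray \cite{Br} and Bray-Lee \cite{BL} improves this to a lower bound by the area of a horizon. For graphs in $\R^{n+1}$, Lam \cite{Lam} obtained results of both kinds by writing $R$ as a Euclidean divergence. Mirandola-Vit\'orio \cite{MV} carried his method to graphs of any codimension with flat normal bundle.

Ge-Wang-Wu \cite{GWW} attached a mass to each Gauss-Bonnet curvature $L_q=P_q^{ijkl}R_{ijkl}$, where
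\begin{equation}\label{def-P}
(P_q)^{ij}{}_{kl}=\frac1{2^q}\,\delta^{i\,j\,a_3\cdots a_{2q}}_{k\,l\,b_3\cdots b_{2q}}\,
R_{a_3a_4}{}^{b_3b_4}\cdots R_{a_{2q-1}a_{2q}}{}^{b_{2q-1}b_{2q}}
\end{equation}
and $\delta$ is the generalized Kronecker symbol. Thus $L_1=R$, and
\begin{equation}\label{P2}
P_2^{ijkl}=R^{ijkl}+R^{jk}g^{il}-R^{jl}g^{ik}-R^{ik}g^{jl}+R^{il}g^{jk}+\tfrac12R(g^{ik}g^{jl}-g^{il}g^{jk}).
\end{equation}

\begin{defn}[\cite{GWW}]\label{def-mass}
Let $1\le q<n/2$. If $(M^n,g)$ is asymptotically flat of order $\tau>\frac{n-2q}{q+1}$ and $L_q$ is integrable, its Gauss-Bonnet-Chern mass is
\[
m_q=c_q(n)\lim_{r\to\infty}\int_{S_r}P_q^{ijkl}\pt_lg_{jk}\,\nu_i\,dS,\qquad
c_q(n)=\frac{(n-2q)!}{2^{q-1}(n-1)!\,\omega_{n-1}}.
\]
Here $\nu$ and $dS$ are the Euclidean outer unit normal and area element of $S_r=\{|x|=r\}$, and $\omega_{n-1}=|S_1|$.
\end{defn}

They showed that $m_q$ does not depend on the chart and that $m_1=m_{ADM}$, and they raised the following question.

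\begin{ques}[\cite{GWW}]
Does $L_q\ge0$ imply $m_q\ge0$, and a Penrose inequality when there is a horizon?
\end{ques}

They treated hypersurface graphs \cite{GWW} and conformally flat manifolds \cite{GWW2}. Graphs with flat normal bundle were treated by Li-Wei-Xiong \cite{LWX} for $q=2$, and then by de Sousa-Gir\~ao \cite{SG} for all $q$. Theorems \ref{thm-pmt}--\ref{thm-penrose} below are their results, and our purpose is to give a simpler proof. The theorems of \cite{LWX} are the case $q=2$; allowing general $q$ takes no extra work.

\begin{defn}
A smooth $\R^m$-valued map $f$, defined at least outside a bounded subset of $\R^n$, is asymptotically flat of order $\tau$ if
\[
|Df|+|x||D^2f|+|x|^2|D^3f|=O(|x|^{-\tau/2}).
\]
\end{defn}

The graph $M\subset\R^{n+m}$ of $f$, with the metric $g_{ij}=\delta_{ij}+f^\alpha_if^\alpha_j$, is then asymptotically flat of order $\tau$. Put $G=\det(g_{ij})$. In Theorems \ref{thm-pmt}--\ref{thm-penrose}, the conditions of Definition \ref{def-mass} on $q$, $\tau$ and $L_q$ are in force.

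\begin{thm}[Positive mass theorem]\label{thm-pmt}
The graph $M$ of an asymptotically flat map $f:\R^n\to\R^m$ satisfies
\[
m_q=\frac12c_q(n)\int_M(L_q+L_q^\perp)\frac1{\sqrt G}\,d\mu_M,
\]
where $L_q^\perp$ is the normal curvature term \eqref{def-Lperp}. If the normal bundle is flat, then $L_q^\perp=0$, and so $L_q\ge0$ implies $m_q\ge0$.
\end{thm}

The function $L_2^\perp$ agrees pointwise with the one in \cite{LWX}; see Remark \ref{rem-compare}.

Next let $\Omega\subset\R^n$ be a nonempty bounded open set, $\Sigma=\pt\Omega$, and $\nu$ the unit normal pointing out of $\Omega$. We write $H_k$ for the $k$-th elementary symmetric function of the principal curvatures of $\Sigma$, that is, of the eigenvalues of $d\nu$.

\begin{thm}\label{thm-bdry}
Suppose that $\Omega$ has Lipschitz boundary, and that $f:\R^n\setminus\Omega\to\R^m$ is asymptotically flat, smooth up to $\Sigma$ and constant on each component of $\Sigma$. Then its graph satisfies
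\begin{align*}
m_q={}&\frac12c_q(n)\int_M(L_q+L_q^\perp)\frac1{\sqrt G}\,d\mu_M\\
&+\frac{(2q-1)!}2c_q(n)\int_\Sigma\Big(\frac{|Df|^2}{1+|Df|^2}\Big)^qH_{2q-1}\,d\mu_\Sigma .
\end{align*}
\end{thm}

As we shall see, $\Sigma$ is smooth where $Df\neq0$. At the other points the last integrand is read as $0$. The horizon case is the one in which the graph becomes vertical along $\Sigma$.

\begin{thm}\label{thm-horizon}
Let $f:\R^n\setminus\Omega\to\R^m$ be continuous, constant on each component of $\Sigma$, and smooth and asymptotically flat on $\R^n\setminus\bar\Omega$. Suppose that its graph $M$ is a $C^2$ submanifold with boundary, and that over each component $\Sigma_i$ of $\Sigma$ it is tangent to a cylinder $\Sigma_i\times l_i$, with $l_i$ a line in $\R^m$. Then
\[
m_q=\frac12c_q(n)\int_M(L_q+L_q^\perp)\frac1{\sqrt G}\,d\mu_M
+\frac{(2q-1)!}2c_q(n)\int_\Sigma H_{2q-1}\,d\mu_\Sigma .
\]
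\end{thm}

We call a closed hypersurface $k$-convex if $H_1,\dots,H_k>0$, and star-shaped if $\la x-x_0,\nu\ra>0$ on it for some point $x_0$.

\begin{thm}[Penrose inequality]\label{thm-penrose}
In Theorem \ref{thm-horizon}, suppose also that the normal bundle is flat, that $L_q\ge0$, and that every $\Sigma_i$ is star-shaped and $(2q-1)$-convex. Then
\[
m_q\ge\frac1{2^q}\Big(\frac{|\Sigma|}{\omega_{n-1}}\Big)^{\frac{n-2q}{n-1}}.
\]
If equality holds, then $L_q\equiv0$ and $\Sigma$ is a single round sphere.
\end{thm}

The earlier proofs compute the divergence of $P_q^{ijkl}\pt_lg_{jk}$ and must then recognize the remainder as normal curvature. In \cite{LWX} this takes five lemmas. The proof in \cite{SG}, the shortest we know of, rewrites the field through normal-valued Newton tensors. It relies on two further results, namely that these tensors are divergence free and that they are polynomials in the shape operators. Both papers find the boundary term by comparing the Gauss equations of $\Sigma$ in $M$ and in $\R^n$, and \cite{SG} reaches Theorem \ref{thm-horizon} by approximating $f$.

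We use one identity instead. Let $\xi_k$ be the normal part of the constant vector $e_k$, and let $\theta^{kl}=\la\xi_k,d\xi_l\ra$. Splitting $d\xi_k$ into its normal and tangential parts gives
\[
d\theta^{kl}=\la d\xi_k\wedge d\xi_l\ra=(\text{curvature of }M)+(\text{normal curvature}).
\]
So for flat normal bundle, $L_q\,dx$ is a constant-coefficient product of $q$ factors $d\theta$. Replacing one factor by $\theta$ gives a primitive, and this primitive is twice the mass integrand. There is no remainder to analyse, and neither Newton tensors nor the divergence of $P_q$ are needed. The boundary term is read off from the same forms. They stay continuous where $M$ becomes vertical, so $f$ need not be approximated.

Some ingredients are borrowed. The overall plan, the divergence theorem followed by an Alexandrov-Fenchel inequality, is Lam's \cite{Lam}. Obtaining curvature by differentiating a projection is classical. In codimension one, $\theta^{kl}=u_k\,du_l$ with $u=Df/\sqrt{1+|Df|^2}$, and the identity amounts to the familiar fact that the shape operator of a graph is the Jacobian of $u$ (cf.\ Reilly \cite{Re}). The mass integrand was written as a product of connection and curvature forms, in the manner of Chern \cite{Ch}, by Li-Nguyen \cite{LN} and Wang-Wu \cite{WW}. There the frame is orthonormal, and the exterior derivative contains an error quadratic in the connection. Our contribution is the choice of $\theta$, for which the error consists of normal curvature alone. A different extrinsic formula for $m_q$, involving the position vector, appears in \cite{SG2}.

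Section 2 introduces the forms and proves the identity. Theorem \ref{thm-pmt} is proved in Section 3, and the theorems with boundary in Sections 4 and 5. Section 6 derives the corresponding results in Einstein-Gauss-Bonnet gravity.

\section{Preliminaries}

Let $M$ be the graph of $f$, with coordinates $x^1,\dots,x^n$ and coordinate fields $\pt_i=(e_i,\pt_if)$. We orient $M$ by
\[
dx=dx^1\wedge\dots\wedge dx^n=\frac1{\sqrt G}\,d\mu_M .
\]
Repeated indices are summed, and we write $P$ for $P_q$. All pointwise identities below hold whenever $2\le 2q\le n$.

Let $B$ be the second fundamental form, and $\la A_\xi X,Y\ra=\la B(X,Y),\xi\ra$. The equations of Gauss and Ricci are
\begin{align}
R(X,Y,Z,W)&=\la B(X,Z),B(Y,W)\ra-\la B(Y,Z),B(X,W)\ra,\label{gauss}\\
R^\perp(X,Y,\xi,\eta)&=\la A_\xi X,A_\eta Y\ra-\la A_\xi Y,A_\eta X\ra.\label{ricci}
\end{align}
The normal bundle is flat if $R^\perp=0$.

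For $1\le k\le n$, split the constant vector $e_k\in\R^{n+m}$ into its tangential and normal parts,
\[
e_k=\nabla x^k+\xi_k,\qquad \nabla x^k=g^{ks}\pt_s .
\]
Define three $n\times n$ matrices of ordinary differential forms on $M$:
\begin{align*}
\theta^{kl}&=\la\xi_k,d\xi_l\ra,\\
\cR^{kl}&=R(\cdot,\cdot,\nabla x^k,\nabla x^l)=\tfrac12R_{ij}{}^{kl}\,dx^i\wedge dx^j,\\
\cN^{kl}&=R^\perp(\cdot,\cdot,\xi_k,\xi_l).
\end{align*}

\begin{lem}\label{lem-key}
We have
\begin{equation}\label{key}
d\theta^{kl}=\la d\xi_k\wedge d\xi_l\ra=\cR^{kl}+\cN^{kl}.
\end{equation}
\end{lem}

\begin{proof}
The tangential part of $d\xi_k(X)$ is $-A_{\xi_k}X$. Since $e_k$ is constant, its normal part is $-B(X,\nabla x^k)$. In
\[
d\theta^{kl}(X,Y)=\la d\xi_k(X),d\xi_l(Y)\ra-\la d\xi_k(Y),d\xi_l(X)\ra,
\]
the normal parts give $\cR^{kl}$ by \eqref{gauss}, and the tangential parts give $\cN^{kl}$ by \eqref{ricci}.
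\end{proof}

It remains to write $L_q$ and the mass integrand as forms. For matrices of forms $\beta_1,\dots,\beta_q$, put
\[
\{\beta_1,\dots,\beta_q\}=\beta_1^{i_1i_2}\wedge\dots\wedge\beta_q^{i_{2q-1}i_{2q}}\wedge *(dx^{i_1}\wedge\dots\wedge dx^{i_{2q}}).
\]
Here $*$ is the \emph{Euclidean} Hodge star of $\R^n$, so the last factor has constant coefficients. Set
\[
\Phi=\Phi_q=\{\theta,\cR,\dots,\cR\},\qquad V^i=P^{ijkl}\pt_lg_{jk}.
\]

\begin{lem}\label{lem-forms}
We have $\{\cR,\dots,\cR\}=L_q\,dx$ and $\Phi=2\,\iota_Vdx$. In particular,
\begin{equation}\label{mass-Phi}
m_q=\frac12c_q(n)\lim_{r\to\infty}\int_{S_r}\Phi .
\end{equation}
\end{lem}

\begin{proof}
For multi-indices $I,J$ of length $2q$ we have $dx^I\wedge*dx^J=\delta^I_J\,dx$. So \eqref{def-P} says that, for every matrix $\beta$ of $2$-forms,
\begin{equation}\label{contract}
\{\beta,\cR,\dots,\cR\}=P^{ij}{}_{kl}\,\beta^{kl}(\pt_i,\pt_j)\,dx .
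\end{equation}
The choice $\beta=\cR$ gives the first claim. Differentiating $\la\pt_s,e_k\ra=\delta_{sk}$ along $\pt_j$ gives
\begin{equation}\label{gamma}
\la B(\pt_j,\pt_s),\xi_k\ra=-\Gamma^k_{js}.
\end{equation}
Hence $\theta^{kl}(\pt_j)=-\la\xi_k,B(\pt_j,\nabla x^l)\ra=\Gamma^k_{js}g^{sl}$. Now take $\beta=dx^i\wedge\theta$ in \eqref{contract}. As $P^{ijkl}$ is skew in $i,j$ and in $k,l$,
\[
dx^i\wedge\Phi=2P^{ij}{}_{kl}\Gamma^k_{js}g^{sl}\,dx
=P^{ijkl}(\pt_jg_{kl}+\pt_lg_{jk}-\pt_kg_{jl})\,dx=2V^i\,dx.\qedhere
\]
\end{proof}

\section{Positive mass theorem for $m_q$}

\begin{prop}\label{prop-mass}
We have
\begin{equation}\label{dPhi}
d\Phi=(L_q+L_q^\perp)\,dx,
\end{equation}
where
\begin{equation}\label{def-Lperp}
L_q^\perp\,dx=\{\cN,\cR,\dots,\cR\}+(q-1)\{\theta,d\cN,\cR,\dots,\cR\}.
\end{equation}
If the normal bundle is flat, then $\cN=0$ and hence $L_q^\perp=0$.
\end{prop}

\begin{proof}
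By Lemma \ref{lem-key}, $d\theta=\cR+\cN$, and therefore $d\cR=-d\cN$. Substitute these into the Leibniz rule
\[
d\Phi=\{d\theta,\cR,\dots,\cR\}-(q-1)\{\theta,d\cR,\cR,\dots,\cR\}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-pmt}]
Stokes' theorem gives
\[
\int_{S_r}\Phi=\int_{|x|<r}(L_q+L_q^\perp)\,dx,
\]
and we let $r\to\infty$ using \eqref{mass-Phi}. The limiting integral converges absolutely. Indeed, by \eqref{ricci} and \eqref{gamma},
\begin{equation}\label{N}
\cN^{kl}=g^{st}\Gamma^k_{is}\Gamma^l_{jt}\,dx^i\wedge dx^j .
\end{equation}
Since $\Gamma=O(|x|^{-\tau-1})$ and $\pt\Gamma=O(|x|^{-\tau-2})$, we get $L_q^\perp=O(|x|^{-(q+1)\tau-2q})$, and $(q+1)\tau+2q>n$.
\end{proof}

\begin{rem}\label{rem-compare}
We check that \eqref{def-Lperp} is the same function as in \cite{LWX,SG}. This serves only to compare notation, and none of our proofs depends on it.

Write $\theta_j^{kl}=\theta^{kl}(\pt_j)$. By \eqref{contract} and \eqref{N}, the first term of \eqref{def-Lperp} is $2P^{ij}{}_{kl}\Gamma^k_{is}\theta_j^{ls}\,dx$. The second is the part of $d\Phi=2\pt_i(P^{ij}{}_{kl}\theta_j^{kl})\,dx$ in which $P$ is differentiated. The second Bianchi identity gives $\nabla_iP^{ij}{}_{kl}=0$, so this part equals
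\[
2P^{ij}{}_{kl}\big(\Gamma^k_{is}\theta_j^{sl}+\Gamma^l_{is}\theta_j^{ks}-\Gamma^s_{is}\theta_j^{kl}\big)\,dx .
\]
Its middle summand cancels the first term of \eqref{def-Lperp}. Let $A^\alpha$ be the shape operator of $\eta^\alpha=(-Df^\alpha,e_\alpha)$, so that $\la A^\alpha\pt_i,\pt_j\ra=f^\alpha_{ij}$. Let $S^\alpha$ be the symmetric operator with $(S^\alpha)^{ik}=P^{ijkl}f^\alpha_{jl}$. Inserting $\Gamma^k_{ij}=f^\alpha_{ij}(\nabla f^\alpha)^k$ in the two remaining summands gives
\begin{equation}\label{commutator}
\tfrac12L_q^\perp=\la[S^\alpha,A^\gamma]\nabla f^\alpha,\nabla f^\gamma\ra,
\end{equation}
which is the expression in \cite{SG}.

Now let $q=2$. Let $Rc$ be the Ricci operator and $(U^{\mu\nu})$ the inverse of $(\la\eta^\mu,\eta^\nu\ra)$. By \eqref{P2} and \eqref{gauss}, up to a multiple of the identity,
\[
S^\alpha=U^{\mu\nu}\big(\tr(A^\alpha A^\mu)A^\nu-A^\mu A^\alpha A^\nu\big)+A^\alpha Rc+Rc\,A^\alpha-(\tr A^\alpha)Rc-\tfrac12RA^\alpha .
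\]
Put $R^\perp_{\alpha\gamma}=[A^\gamma,A^\alpha]$ and $T^\perp_\gamma=[A^\gamma,Rc]$, and take the commutator with $A^\gamma$ term by term. In \eqref{commutator} we may transpose any term while exchanging $\alpha$ and $\gamma$. Doing so for $U^{\mu\nu}A^\gamma A^\mu A^\alpha A^\nu$ and for $R^\perp_{\alpha\gamma}Rc$ gives $\frac12L_2^\perp=\la C_{\alpha\gamma}\nabla f^\alpha,\nabla f^\gamma\ra$, with
\begin{align*}
C_{\alpha\gamma}={}&U^{\mu\nu}\big(A^\mu(A^\gamma A^\nu A^\alpha-A^\alpha A^\nu A^\gamma)+\tr(A^\alpha A^\mu)R^\perp_{\gamma\nu}\big)\\
&-2Rc\,R^\perp_{\alpha\gamma}-T^\perp_\gamma A^\alpha-A^\alpha T^\perp_\gamma+(\tr A^\alpha)T^\perp_\gamma+\tfrac12R\,R^\perp_{\alpha\gamma}.
\end{align*}
Since $A^\gamma A^\nu A^\alpha-A^\alpha A^\nu A^\gamma=A^\nu R^\perp_{\alpha\gamma}+R^\perp_{\nu\gamma}A^\alpha-R^\perp_{\nu\alpha}A^\gamma$, this is the definition of $L_2^\perp$ in \cite[Section 3]{LWX}.
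\end{rem}

\section{The proof of Theorem \ref{thm-bdry}}

Each component of $\pt M$ is a translate of a component of $\Sigma$. We identify the two and orient them by $d\mu_\Sigma=\iota_\nu dx$. Let $\zeta$ be the part of $(\nu,0)\in\R^{n+m}$ normal to $M$.

\begin{lem}\label{lem-bdry}
Wherever $M$ is a $C^2$ submanifold with boundary, $\Phi$ and $d\Phi$ are continuous up to $\pt M$, and the pull-back of $\Phi$ to $\pt M$ is
\[
(2q-1)!\,|\zeta|^{2q}H_{2q-1}\,d\mu_\Sigma .
\]
\end{lem}

\begin{proof}
The orthogonal projection $\pi$ of $\R^{n+m}$ onto $TM$ is $C^1$ up to the boundary, and so is $\xi_k=e_k-\pi e_k$. In ambient components,
\[
\cN^{kl}=\pi_{ab}\,d\xi_k^a\wedge d\xi_l^b,\qquad d\cN^{kl}=d\pi_{ab}\wedge d\xi_k^a\wedge d\xi_l^b .
\]
Together with \eqref{key} and Proposition \ref{prop-mass}, this shows that $\Phi$ and $d\Phi$ are polynomials in $\pi$, $d\pi$ and the $dx^i$. So they are continuous.

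The vector $e_k-\nu_k\nu$ is tangent to $\pt M$, so $\xi_k=\nu_k\zeta$ along $\pt M$. As the $\xi_k$ are all proportional, $\cN=0$ there. By \eqref{key}, the pull-backs to $\pt M$ satisfy
\[
\theta^{kl}=\nu_k\la\zeta,d\xi_l\ra,\qquad \cR^{kl}=\la d\xi_k\wedge d\xi_l\ra,\qquad d\xi_l=\zeta\,d\nu_l+\nu_l\,d\zeta .
\]
The sum defining $\Phi$ is alternating in $i_1,\dots,i_{2q}$, and $\theta^{i_1i_2}$ already has the factor $\nu_{i_1}$. Hence every term containing some $\nu_l\,d\zeta$ drops out, which leaves
\[
|\zeta|^{2q}\,\nu_{i_1}\,d\nu_{i_2}\wedge\dots\wedge d\nu_{i_{2q}}\wedge*(dx^{i_1}\wedge\dots\wedge dx^{i_{2q}}).
\]
This is invariant under rotations of $\R^n$. So at a given point we may assume that $\nu=e_1$ and $d\nu_a=\kappa_a\,dx^a$ (no sum) for $a\ge2$. Each ordered $(2q-1)$-tuple of distinct indices $i_2,\dots,i_{2q}\ge2$ then contributes $|\zeta|^{2q}\kappa_{i_2}\cdots\kappa_{i_{2q}}\,d\mu_\Sigma$.
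\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-bdry}]
Let $M_r=M\cap\{|x|<r\}$ with $r$ large. By \eqref{dPhi} and Stokes' theorem on a Lipschitz domain,
\begin{equation}\label{stokes}
\int_{S_r}\Phi=\int_{M_r}(L_q+L_q^\perp)\,dx+\int_\Sigma\Phi .
\end{equation}
At a point of $\Sigma$ where $Df=0$, all $\xi_k$ vanish, and so does $\Phi$. Near any other point, $\Sigma$ is an open piece of a regular level set of some $f^\alpha$. It is therefore smooth there, and Lemma \ref{lem-bdry} applies. At such a point $TM$ is the orthogonal sum of $T\Sigma$ and the line spanned by $(\nu,\pt_\nu f)$, and $|\pt_\nu f|=|Df|$. Thus
\[
|\zeta|^2=1-\frac1{1+|Df|^2}=\frac{|Df|^2}{1+|Df|^2}.
\]
Now let $r\to\infty$ in \eqref{stokes}.
\end{proof}

\section{The proofs of Theorem \ref{thm-horizon} and Theorem \ref{thm-penrose}}

\begin{proof}[Proof of Theorem \ref{thm-horizon}]
Apply Stokes' theorem to $M_r$ with a collar of $\pt M$ removed, and let the collar shrink. Since $\Phi$ and $d\Phi$ are continuous up to $\pt M$, we obtain \eqref{stokes} again. The vector $(\nu,0)$ is normal to the cylinder $\Sigma_i\times l_i$, hence to $M$. So $|\zeta|=1$ in Lemma \ref{lem-bdry}, and we let $r\to\infty$.
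\end{proof}

As in \cite{GWW,LWX,SG}, the last step is the Alexandrov-Fenchel inequality of Guan-Li \cite[Theorem 2]{GL}. It states that a smooth closed star-shaped $k$-convex hypersurface $S\subset\R^n$, with $1\le k\le n-2$, satisfies
\begin{equation}\label{AF}
\int_SH_k\,d\mu_S\ge\binom{n-1}k\omega_{n-1}\Big(\frac{|S|}{\omega_{n-1}}\Big)^{\frac{n-1-k}{n-1}},
\end{equation}
with equality only for round spheres. Remark \ref{rem-C2} shows that $C^2$ regularity is enough.

\begin{proof}[Proof of Theorem \ref{thm-penrose}]
Put $s=\frac{n-2q}{n-1}\in(0,1)$, and note that
\[
\frac{(2q-1)!}2\,c_q(n)\binom{n-1}{2q-1}\omega_{n-1}=\frac1{2^q}.
\]
Since $L_q^\perp=0$ and $L_q\ge0$, Theorem \ref{thm-horizon} and \eqref{AF} with $k=2q-1$ give
\[
m_q\ge\frac1{2^q}\sum_i\Big(\frac{|\Sigma_i|}{\omega_{n-1}}\Big)^s\ge\frac1{2^q}\Big(\frac{|\Sigma|}{\omega_{n-1}}\Big)^s .
\]
Equality in the first step forces $L_q\equiv0$ and makes each $\Sigma_i$ a round sphere. As $0<s<1$, equality in the second forces $\Sigma$ to be connected.
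\end{proof}

\begin{rem}\label{rem-C2}
Both hypotheses on $S$ are open in the $C^2$ topology, so \eqref{AF} extends to $C^2$ hypersurfaces by approximation. So does the first variation formula $\frac d{dt}\int H_j=(j+1)\int H_{j+1}\la Z,\nu\ra$ along the flow of a smooth vector field $Z$, once it is integrated in $t$.

For the equality case we use a variation, as in \cite{GL}. Scale so that $|S|=\omega_{n-1}$, and put $p_j=H_j/\binom{n-1}j$. If equality holds, then $p_k$ has mean value $1$, and $S$ is a critical point of the difference of the two sides of \eqref{AF}. The latter means that $p_{k+1}=p_1>0$. Maclaurin's inequalities give
\[
p_1\ge p_k^{1/k}\ge p_{k+1}^{1/(k+1)}=p_1^{1/(k+1)},
\]
so $p_1\ge1$ and $p_k\ge1$. Hence $p_k\equiv1$, and equality holds throughout. All principal curvatures are then $1$, so $x-\nu$ is constant and $S$ is a sphere.
\end{rem}

\section{The corresponding results in Einstein-Gauss-Bonnet gravity}

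Fix $\lambda\in\R$. In this section $n\ge4$, $\tau>\frac{n-2}2$, and $R+\lambda L_2$ is integrable. Following Ge-Wang-Wu \cite{GWW1}, set
\[
m_{EGB}=\frac1{(n-1)\omega_{n-1}}\lim_{r\to\infty}\int_{S_r}(P_1^{ijkl}+\lambda P_2^{ijkl})\pt_lg_{jk}\,\nu_i\,dS .
\]
The next two theorems are due to \cite{GWW1} in codimension one and to \cite{LWX} in general. We abbreviate
\[
I=\frac1{2(n-1)\omega_{n-1}}\int_M(R+\lambda L_2+L_1^\perp+\lambda L_2^\perp)\frac1{\sqrt G}\,d\mu_M .
\]
By \eqref{commutator}, $L_1^\perp=\la R^\perp_{\alpha\gamma}\nabla f^\alpha,\nabla f^\gamma\ra$, which is the function called $R^\perp$ in \cite{LWX}.

\begin{thm}[Positive mass theorem]
The graph of an asymptotically flat map $f:\R^n\to\R^m$ has $m_{ADM}=m_{EGB}=I$. This is nonnegative if the normal bundle is flat and $R+\lambda L_2\ge0$.
\end{thm}

\begin{thm}[Penrose inequality]
If $f$ and $\Omega$ are as in Theorem \ref{thm-horizon}, then
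\[
m_{ADM}=I+\frac1{2(n-1)\omega_{n-1}}\int_\Sigma(H_1+6\lambda H_3)\,d\mu_\Sigma .
\]
Suppose also that the normal bundle is flat, that $\lambda\ge0$ and $R+\lambda L_2\ge0$, and that every $\Sigma_i$ is star-shaped and $3$-convex. Then
\[
m_{ADM}\ge\frac12\Big(\frac{|\Sigma|}{\omega_{n-1}}\Big)^{\frac{n-2}{n-1}}+\frac\lambda2(n-2)(n-3)\Big(\frac{|\Sigma|}{\omega_{n-1}}\Big)^{\frac{n-4}{n-1}}.
\]
\end{thm}

\begin{proof}[Proof of both theorems]
We have $\Phi_2=O(|x|^{-2\tau-3})$ and $2\tau+3>n-1$. Hence $\int_{S_r}\Phi_2\to0$, and $m_{EGB}=m_1=m_{ADM}$. The two formulas follow from Stokes' theorem for $\Phi_1+\lambda\Phi_2$, with Proposition \ref{prop-mass} and Lemma \ref{lem-bdry} used as before. For the last inequality, apply \eqref{AF} with $k=1$ and $k=3$, and sum over the components as in Section 5. When $n=4$, the case $k=3$ is replaced by $\int_{\Sigma_i}H_3\,d\mu_\Sigma=\omega_3$. This holds because $\Sigma_i$ is then strictly convex and $H_3$ is the Jacobian of its Gauss map.
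\end{proof}

\begin{thebibliography}{99}

\bibitem{ADM} R. Arnowitt, S. Deser and C. W. Misner, {\it Coordinate invariance and energy expressions in general relativity}, Phys. Rev. (2) \textbf{122} (1961), 997--1006.

\bibitem{Ba} R. Bartnik, {\it The mass of an asymptotically flat manifold}, Comm. Pure Appl. Math. \textbf{39} (1986), 661--693.

\bibitem{Br} H. L. Bray, {\it Proof of the Riemannian Penrose inequality using the positive mass theorem}, J. Differential Geom. \textbf{59} (2001), 177--267.

\bibitem{BL} H. L. Bray and D. A. Lee, {\it On the Riemannian Penrose inequality in dimensions less than eight}, Duke Math. J. \textbf{148} (2009), 81--106.

\bibitem{Ch} S.-S. Chern, {\it A simple intrinsic proof of the Gauss-Bonnet formula for closed Riemannian manifolds}, Ann. of Math. (2) \textbf{45} (1944), 747--752.

\bibitem{SG} A. de Sousa and F. Gir\~ao, {\it The Gauss-Bonnet-Chern mass of higher-codimension graphs}, Pacific J. Math. \textbf{298} (2019), no. 1; arXiv:1509.00456.

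\bibitem{SG2} A. de Sousa and F. Gir\~ao, {\it Mass from an extrinsic point of view}, SIGMA \textbf{21} (2025), 018; arXiv:2403.06782.

\bibitem{GWW} Y. Ge, G. Wang and J. Wu, {\it A new mass for asymptotically flat manifolds}, Adv. Math. \textbf{266} (2014), 84--119.

\bibitem{GWW1} Y. Ge, G. Wang and J. Wu, {\it A positive mass theorem in the Einstein-Gauss-Bonnet theory}, arXiv:1211.7305.

\bibitem{GWW2} Y. Ge, G. Wang and J. Wu, {\it The Gauss-Bonnet-Chern mass of conformally flat manifolds}, Int. Math. Res. Not. (2014); arXiv:1212.3213.

\bibitem{GL} P. Guan and J. Li, {\it The quermassintegral inequalities for $k$-convex starshaped domains}, Adv. Math. \textbf{221} (2009), 1725--1732.

\bibitem{HI} G. Huisken and T. Ilmanen, {\it The inverse mean curvature flow and the Riemannian Penrose inequality}, J. Differential Geom. \textbf{59} (2001), 353--437.

\bibitem{Lam} M.-K. G. Lam, {\it The graphs cases of the Riemannian positive mass and Penrose inequalities in all dimensions}, arXiv:1010.4256.

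\bibitem{LWX} H. Li, Y. Wei and C. Xiong, {\it The Gauss-Bonnet-Chern mass for graphic manifolds}, Ann. Global Anal. Geom. \textbf{45} (2014); arXiv:1304.6561.

\bibitem{LN} Y. Y. Li and L. Nguyen, {\it A generalized mass involving higher order symmetric functions of the curvature tensor}, arXiv:1211.3676.

\bibitem{MV} H. Mirandola and F. Vit\'orio, {\it The positive mass theorem and Penrose inequality for graphical manifolds}, arXiv:1304.3504.

\bibitem{Re} R. C. Reilly, {\it On the Hessian of a function and the curvatures of its graph}, Michigan Math. J. \textbf{20} (1973), 373--383.

\bibitem{SY} R. Schoen and S.-T. Yau, {\it On the proof of the positive mass conjecture in general relativity}, Comm. Math. Phys. \textbf{65} (1979), 45--76.

\bibitem{WW} G. Wang and J. Wu, {\it Chern's magic form and the Gauss-Bonnet-Chern mass}, Math. Z. \textbf{287} (2017); arXiv:1510.03036.

\bibitem{Wit} E. Witten, {\it A new proof of the positive energy theorem}, Comm. Math. Phys. \textbf{80} (1981), 381--402.

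\end{thebibliography}

\end{document}
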